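\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
  \newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Sing}{Sing}

\title{Signatures and the $\mathbb{Z}_3$-Thurston norm of $L(3n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $\Z_3$-folded surface is an oriented surface whose boundary is glued three-to-one onto a family of circles. Hobkirk proved that the largest Euler characteristic of a non-separating $\Z_3$-folded surface representing a non-zero class in $L(3n,1)$ is $2-n$, and that the $\Z_3$-Thurston norm of such a class is $\max(n-2,0)$. We give a short proof. From the folded surface we build a $4$-manifold, compute two of its Betti numbers, and apply the Atiyah--Patodi--Singer signature formula once. The same construction proves Hobkirk's conjectured extension to $L(pn,1)$ for every prime $p$.
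\end{abstract}

\paragraph{MSC 2020 classification:} Primary 57K31; Secondary 57K30, 58J28.

\paragraph{Keywords:} folded surfaces, lens spaces, $\Z_p$-Thurston norm, $\rho$-invariant, twisted signature.

\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Hobkirk's paper~\cite{Hob}, restated below as Theorem~\ref{thm:main}. The substance of that theorem is the bound $\chi(X)\leq 2-n$ for a non-separating $\Z_3$-folded surface $X$ representing a non-zero class of $H_2(L(3n,1);\Z_3)$. It is the analogue of a theorem of Bredon and Wood~\cite{BW} on $L(2n,1)$. Hobkirk and Spreer~\cite{HS} use it to show that $L(3n,1)$ has triangulation complexity $3n-3$ for $n\geq 2$.

The original proof, which is the only one we know of, occupies Sections~6 and~7 of~\cite{Hob}. It simplifies the intersection of $X$ with a meridian disk by three kinds of compression, by changes of Heegaard splitting and by snake moves, and then sets up a recursion in $n$. We instead leave $X$ as it is and use it to build a $4$-manifold. Suppose $X$ has $s$ straight and $t$ twisted singular circles, and let $m\geq 0$ be the twisted second Betti number of this $4$-manifold. An Euler characteristic count and a signature estimate give, respectively,
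\[
2-\chi(X)=2m+s+t \qquad\text{and}\qquad n\leq \tfrac32 m+t,
\]
and the bound follows. Beyond textbook topology, the only input is Theorem~\ref{thm:aps}, which lists classical properties of the $\rho$-invariant. No result of~\cite{Hob} is assumed.

The argument draws on the following earlier work:

\begin{itemize}
\item Folded surfaces were studied by Turaev~\cite{Tur}. The $\Z_p$ versions and their norm are due to Hobkirk~\cite{Hob}. Our Lemma~\ref{lem:nonsep} is a variant of his surface elimination.
\item Obstructing an embedding by comparing twisted signatures with Betti numbers is the method of Rokhlin~\cite{Rok} and of Casson and Gordon~\cite{CG}.
\item For non-orientable surfaces, which correspond to $\Z_2$ coefficients, genus bounds of this kind are known. The closest precedent for our proof is Section~8 of Levine, Ruberman and Strle~\cite{LRS}, which uses $\rho$-invariants.
\item Cutting a $3$-manifold along a surface and filling in both sides, so as to split off lens spaces, is used by Toffoli~\cite{Tof} to compute $\rho$-invariants.
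\end{itemize}

In Section~\ref{sec:background} we recall the definitions, state the theorem and quote the facts we need about $\rho$. In Section~\ref{sec:nonsep} we exhibit a surface with $\chi=2-n$ and show that only non-separating surfaces matter for the norm. In Section~\ref{sec:proof} we construct the $4$-manifold and prove Theorem~\ref{thm:main}. Section~\ref{sec:p}, which is not needed for that proof, uses the same construction to prove \cite[Conjecture~4.22]{Hob} for every prime $p$.

\subsection{AI declaration}

The proofs and the text of this paper were produced by an AI model.

\section{Background}\label{sec:background}

Throughout, $M$ is a closed connected oriented $3$-manifold and $\Z_p=\Z/p\Z$. Embeddings are piecewise-linear. All manifolds have dimension at most four, so we smooth them when convenient.

\subsection{The $\Z_3$-Thurston norm}

\begin{dfn}\label{dfn:folded}
Let $X_{cut}$ be a compact oriented surface and let $\Sing(X)$ be a closed oriented $1$-manifold. Gluing $X_{cut}$ to $\Sing(X)$ by an orientation-preserving covering map $\partial X_{cut}\to \Sing(X)$ produces a \emph{folded surface} $X$. The components of $X_{cut}$ are its \emph{sheets} and the components of $\Sing(X)$ are its \emph{singular circles}. If the covering has degree $3$ over every circle, then $X$ is a \emph{$\Z_3$-folded surface}.
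\end{dfn}

Circles have Euler characteristic zero, so $\chi(X)=\sum_S\chi(S)$, summed over the sheets $S$. Put $\chi_-(X)=\sum_S\max(0,-\chi(S))$. If $X\subset M$ is $\Z_3$-folded, the sum of its sheets is a cycle modulo $3$ and defines a class $[X]\in H_2(M;\Z_3)$. We call $X$ \emph{non-separating} if $M\setminus X$ is connected. With $X$ ranging over the $\Z_3$-folded surfaces in $M$, define
\begin{align*}
\chi_3(x)&=\max\{\chi(X): [X]=x,\ X\text{ non-separating}\},\\
\|x\|_{\Z_3}&=\min\{\chi_-(X): [X]=x\}.
\end{align*}

\begin{thm}[{Hobkirk \cite[Theorem~4.21]{Hob}}]\label{thm:main}
For every $n\geq 1$ and every non-zero $x\in H_2(L(3n,1);\Z_3)$,
\[
\chi_3(x)=2-n \qquad\text{and}\qquad \|x\|_{\Z_3}=\max(n-2,0).
\]
\end{thm}

\subsection{Neighbourhoods of singular circles}\label{sec:nbhd}

Let $K$ be a singular circle of a folded surface $X\subset M$. A regular neighbourhood $V$ of $K$ in the pair $(M,X)$ is a solid torus. Its boundary $T$ meets $X$ in disjoint simple closed curves, one for each component of $\partial X_{cut}$ covering $K$, and
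\begin{equation}\label{eq:product}
\bigl(V\setminus K,\ (V\cap X)\setminus K\bigr)\cong (T,\ T\cap X)\times(0,1].
\end{equation}
Each curve winds a positive number of times around $V$. The curves are therefore essential in $T$, hence parallel, and they share a winding number $d$. If $X$ is $\Z_3$-folded, there are either three curves with $d=1$ or one curve with $d=3$. Following~\cite{Hob}, we call $K$ \emph{straight} in the first case and \emph{twisted} in the second.

\subsection{The $\rho$-invariant}

A \emph{character} of a connected manifold is a homomorphism $\alpha$ from its fundamental group to $U(1)$. It defines a local coefficient system $\C_\alpha$. For a compact connected oriented $4$-manifold $W$, let $b_i(W,\alpha)=\dim H_i(W;\C_\alpha)$, and let $\sigma(W,\alpha)$ be the signature of the Hermitian intersection form on $H_2(W;\C_\alpha)$. Thus $|\sigma(W,\alpha)|\leq b_2(W,\alpha)$. We omit $\alpha$ when it is trivial.

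Theorem~\ref{thm:aps} is contained in \cite[Theorem~2.4 and Proposition~2.12]{APS}. The statements appear in this form in \cite[Section~2]{Tof}.

\begin{thm}[Atiyah--Patodi--Singer]\label{thm:aps}
There is a real-valued invariant $\rho(N,\alpha)$ of a closed connected oriented $3$-manifold $N$ with a character $\alpha$ which has the following properties.
\begin{enumerate}
\item It vanishes when $\alpha$ is trivial, and it changes sign with the orientation of $N$.
\item If $W$ is a compact connected oriented $4$-manifold with a character $\alpha$, then
\[
\sum_{N\in\pi_0(\partial W)}\rho(N,\alpha|_N)=\sigma(W)-\sigma(W,\alpha).
\]
\item For a suitable orientation of $L(k,1)$ and generator of its fundamental group, a character sending that generator to $e^{2\pi i\theta}$, with $0<\theta<1$, has $\rho=2k\theta(1-\theta)-1$.
\end{enumerate}
\end{thm}

A character of order $3$ has $\theta=\frac13$ or $\frac23$. For such a character, with either orientation,
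\begin{equation}\label{eq:values}
|\rho(L(3n,1),\alpha)|=\tfrac43 n-1, \qquad\text{and in particular}\qquad |\rho(L(3,1),\alpha)|=\tfrac13 .
\end{equation}

Lemma~\ref{lem:betti} is the standard count that we use to compute Betti numbers.

\begin{lem}\label{lem:betti}
Let $W$ be a compact connected oriented $4$-manifold with non-empty boundary and finite fundamental group. Let $\alpha$ be a character of $W$ which is trivial on exactly $e$ components of $\partial W$. Then
\[
b_2(W,\alpha)=\begin{cases}\chi(W)+e-2&\text{if $\alpha$ is trivial,}\\ \chi(W)+e&\text{otherwise.}\end{cases}
\]
\end{lem}

\begin{proof}
Use coefficients $\C_\alpha$ and write $b_i=b_i(W,\alpha)$. Homology and cohomology have the same dimensions, since $\alpha$ is unitary. We have $b_1=0$ because $\pi_1(W)$ is finite, and $b_4=0$ because $\partial W\neq\emptyset$. Lefschetz duality $H_3(W)\cong H^1(W,\partial W)$ and the exact sequence
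\[
0\to H^0(W)\to H^0(\partial W)\to H^1(W,\partial W)\to 0
\]
give $b_3=e-b_0$. Hence $\chi(W)=b_0+b_2-b_3=2b_0+b_2-e$. Finally, $b_0$ is $1$ if $\alpha$ is trivial and $0$ otherwise.
\end{proof}

\section{Non-separating $\Z_3$-folded surfaces}\label{sec:nonsep}

\subsection{An example in $L(3n,1)$}

Lemma~\ref{lem:example} provides the surface that attains both values in Theorem~\ref{thm:main}. Its preimage in $S^3$ consists of three pages of the Milnor fibration of $z^n-w^n$.

\begin{lem}\label{lem:example}
Each non-zero class of $H_2(L(3n,1);\Z_3)$ is represented by a non-separating $\Z_3$-folded surface with one sheet and Euler characteristic $2-n$.
\end{lem}

\begin{proof}
Write $M=L(3n,1)$ as the quotient of $S^3\subset\C^2$ by scalar multiplication by the $3n$-th roots of unity. The Hopf map makes $M$ a circle bundle over $\C\mathrm{P}^1$. Let $f(z,w)=z^n-w^n$. Then $f^3$ descends to $M$, and we set
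\[
X=\{f^3\in[0,\infty)\}\subset M .
\]
The function $f$ vanishes transversally along $n$ fibres. Near a point of one of these fibres, $X$ consists of three half-planes, the preimages under $f$ of three rays. Co-orient $X$ in the direction of increasing $\arg f$. The three half-planes then induce the same orientation on their common edge.

Along any other fibre, $f^3$ runs once around a circle centred at $0$, so $X$ meets that fibre transversally in one point. Hence $X$ is a $\Z_3$-folded surface whose only sheet is a sphere with $n$ holes. Its complement is an open interval bundle over an $n$-times punctured sphere, and so is connected. Since a fibre meets $X$ once, $[X]\neq0$. The two orientations of $X$ give the two non-zero classes of $H_2(M;\Z_3)\cong\Z_3$.
\end{proof}

\subsection{Discarding sheets}

Lemma~\ref{lem:nonsep} reduces the lower bound on the norm to the non-separating case.

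\begin{lem}\label{lem:nonsep}
For every $\Z_3$-folded surface $X\subset M$ with $[X]\neq0$ there is a non-separating $\Z_3$-folded surface $Y\subset X$ with $[Y]=[X]$ and $-\chi(Y)\leq\chi_-(X)$.
\end{lem}

\begin{proof}
Triangulate the pair $(M,X)$. A $2$-cycle modulo $3$ in $X$ amounts to a coefficient in $\Z_3$ on each sheet, such that the three coefficients at each singular point sum to zero. Among the cycles in $X$ that represent $[X]$ in $M$, choose $z$ with the fewest non-zero coefficients. Let $Y$ be the union of the closed sheets with non-zero coefficient, and reverse the orientation of those with coefficient $-1$.

Up to order, the coefficients at a singular circle are $(0,0,0)$, $(0,1,-1)$ or $\pm(1,1,1)$. In the first case the circle misses $Y$. In the second, two sheets join along it to form an oriented surface. In the third, it is a singular circle of $Y$. So $Y$ is a $\Z_3$-folded surface with $[Y]=[X]$. Its Euler characteristic is the sum of $\chi(S)$ over the sheets $S$ that we kept, so $-\chi(Y)\leq\chi_-(X)$.

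Suppose $M\setminus Y$ is disconnected, and let $c$ be the sum of the oriented tetrahedra in the closure of one component. Then $\partial c$ is a non-zero cycle modulo $3$ supported in $Y$. One of $z\pm\partial c$ has fewer non-zero coefficients than $z$, which contradicts the choice of $z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A $4$-manifold built from a folded surface}

We use one operation. Let $W$ be a compact connected oriented $4$-manifold, let $\Sigma\subset\partial W$ be a closed connected orientable surface, and let $H$ be a handlebody with $\partial H=\Sigma$. To \emph{split along $\Sigma$ using $H$}, glue $H\times[-1,1]$ to $W$ along a bicollar $\Sigma\times[-1,1]\subset\partial W$. This has three effects.
\begin{enumerate}
\item[(a)] The boundary is cut open along $\Sigma$, and both copies of $\Sigma$ are filled with $H$.
\item[(b)] The Euler characteristic changes by $\chi(H)-\chi(\Sigma)=-\chi(\Sigma)/2$.
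\item[(c)] By van Kampen's theorem, the new fundamental group is the quotient of $\pi_1(W)$ obtained by killing the meridians of $H$. So a character extends if it is trivial on these meridians.
\end{enumerate}

A $\Z_3$-folded surface $X\subset M$ defines a character
\[
\varphi(\gamma)=e^{2\pi i(\gamma\cdot X)/3}
\]
of $M$, where $\gamma\cdot X\in\Z_3$ is the intersection number. It is trivial on loops in $M\setminus X$. If $[X]\neq0$, it has order $3$ by Poincar\'e duality.

\begin{lem}\label{lem:W}
Let $X\subset M$ be a non-separating $\Z_3$-folded surface with $s$ straight and $t$ twisted singular circles. There is a compact connected oriented $4$-manifold $W$ with the following properties.
\begin{enumerate}
\item Up to orientation, the components of $\partial W$ are $M$, $s$ copies of $S^3$, $t$ copies of $L(3,1)$, and one further manifold $M'$.
\item The map $\pi_1(M)\to\pi_1(W)$ is onto, and $\varphi$ extends to $W$. The extension is non-trivial on each of the $t$ copies of $L(3,1)$ and trivial on $M'$.
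\item $-2\chi(W)=\chi(X)+3s+t$.
\end{enumerate}
\end{lem}

\begin{proof}
Take disjoint regular neighbourhoods $V_i$ of the singular circles, with boundary tori $T_i$. Let $Q$ be the closure of $M\setminus\bigcup V_i$, and let $F=X\cap Q$, which is a copy of $X_{cut}$. By~\eqref{eq:product}, $Q\setminus F$ is a deformation retract of $M\setminus X$, so it is connected. We start from $M\times[0,1]$ and modify the end $M\times\{1\}$ in two steps.

\emph{Step 1: the singular circles.} Let $U_i$ be a solid torus with boundary $T_i$ whose meridians are the parallel curves $X\cap T_i$. Split along each $T_i$ using $U_i$. A meridian of $U_i$ can be pushed off $X$ within $T_i$, so $\varphi$ extends. The Euler characteristic remains $0$. The end $M\times\{1\}$ is replaced by the manifolds
\[
L_i=V_i\cup U_i \qquad\text{and}\qquad M_0=Q\cup\textstyle\bigcup_i U_i .
\]
Each $L_i$ is a union of two solid tori, and its fundamental group is cyclic of order the winding number $d$. So $L_i$ is $S^3$ for a straight circle and $\pm L(3,1)$ for a twisted one. In the twisted case $X\cap T_i$ is a single essential curve. A loop in $T_i$ crossing it once shows that $\varphi$ is non-trivial on $L_i$.

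\emph{Step 2: the sheets.} Cap off the $3s+t$ boundary curves of $F$ with disjoint meridian disks of the $U_i$. This gives a closed oriented surface $\widehat F\subset M_0$ with $\chi(\widehat F)=\chi(X)+3s+t$. Every loop in $\widehat F$ can be homotoped into $F$ and then pushed off $X$, since $F$ is two-sided. So $\varphi$ is trivial on each component of $\widehat F$. Split along each component using any handlebody, and call the result $W$. By~(c), $\varphi$ extends to $W$ and $\pi_1(M)\to\pi_1(W)$ is onto. By~(b), $\chi(W)=-\chi(\widehat F)/2$.

Let $M'$ be the manifold that has replaced $M_0$. It is obtained from $Q$, cut open along $F$, by first attaching the pieces into which the meridian disks cut the $U_i$, and then filling with handlebodies. Those pieces are $2$-handles, and filling with a handlebody attaches $2$-handles and a $3$-handle. Hence $M'$ is connected and every loop in $M'$ is homotopic into $Q\setminus F$. It follows that $\varphi$ is trivial on $M'$.
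\end{proof}

\subsection{The signature estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a non-separating $\Z_3$-folded surface in $M=L(3n,1)$ with $[X]\neq0$, and take $W$ from Lemma~\ref{lem:W}. The group $\pi_1(W)$ is finite, being a quotient of $\pi_1(M)$. The boundary $\partial W$ has $s+t+2$ components, and $\varphi$ is trivial on exactly $s+1$ of them, namely $M'$ and the spheres. Put $m=b_2(W,\varphi)\geq0$. Lemma~\ref{lem:betti} gives
\begin{equation}\label{eq:betti}
m=\chi(W)+s+1,\qquad b_2(W)=\chi(W)+s+t=m+t-1 .
\end{equation}
Substituting $-2\chi(W)=\chi(X)+3s+t$ into the first equation yields
\begin{equation}\label{eq:count}
2-\chi(X)=2m+s+t .
\end{equation}

Now apply Theorem~\ref{thm:aps}(2) to $(W,\varphi)$. Only $M$ and the $t$ copies of $L(3,1)$ contribute to the sum. By~\eqref{eq:values} and~\eqref{eq:betti},
\[
\tfrac43n-1=|\rho(M,\varphi)|\leq b_2(W)+b_2(W,\varphi)+\tfrac13t=2m+\tfrac43t-1 .
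\]
Together with~\eqref{eq:count}, this gives
\begin{equation}\label{eq:final}
n\leq\tfrac32m+t\leq 2m+s+t=2-\chi(X).
\end{equation}

So $\chi_3(x)\leq 2-n$ for every $x\neq0$. By Lemma~\ref{lem:nonsep}, every $\Z_3$-folded surface representing $x$ has $\chi_-\geq n-2$, and so $\|x\|_{\Z_3}\geq\max(n-2,0)$. The surface of Lemma~\ref{lem:example} attains both bounds.
\end{proof}

\begin{rem}
Equality in~\eqref{eq:final} forces $m=s=0$ and $t=n$. Thus every non-separating representative of Euler characteristic $2-n$ has exactly $n$ singular circles, all of them twisted.
\end{rem}

\section{The lens spaces $L(pn,1)$}\label{sec:p}

Let $p$ be a prime. We recall the definitions from \cite[Section~4]{Hob}. A \emph{reduced $\Z_p$-folded surface} is a non-separating folded surface $X\subset M$ with an integer weight $1\leq w_S\leq p/2$ on each sheet $S$, such that the weights of the half-planes at each singular point sum to $p$. It represents the class $[X]\in H_2(M;\Z_p)$ of the cycle $\sum_S w_S S$. Put $\chi(X^u)=\sum_S w_S\,\chi(S)$, and let $\chi_p(x)$ be the maximum of $\chi(X^u)$ over the reduced $\Z_p$-folded surfaces representing $x$. Theorem~\ref{thm:p} confirms \cite[Conjecture~4.22]{Hob} for primes, which are the setting of that paper.

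\begin{thm}\label{thm:p}
For every prime $p$ and every $n\geq1$,
\[
\max\{\chi_p(x): 0\neq x\in H_2(L(pn,1);\Z_p)\}=2-n .
\]
\end{thm}

We need one more consequence of \cite[Proposition~2.12]{APS}. The sum of $\rho(L(p,q),\alpha)$ over the $p-1$ non-trivial characters $\alpha$ is
\[
\pm\sum_{j=1}^{p-1}\cot\frac{\pi j}{p}\,\cot\frac{\pi qj}{p}.
\]
By the Cauchy--Schwarz inequality, its absolute value is at most
\begin{equation}\label{eq:cot}
\sum_{j=1}^{p-1}\cot^2\frac{\pi j}{p}=\frac{(p-1)(p-2)}{3}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
The construction of Lemma~\ref{lem:example}, with $p$ in place of $3$ and weight $1$, attains the value $2-n$. For the upper bound, let $X$ be a reduced $\Z_p$-folded surface in $M=L(pn,1)$ with $[X]\neq0$. At each singular circle the winding number $d$ of Section~\ref{sec:nbhd} divides $p$. So either $d=1$ and there are at least two curves, or $d=p$ and there is one curve, of weight $1$. As before, we call the circle straight or twisted accordingly.

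We first dispose of the weights, using the disk removal move of \cite[Lemma~4.12]{Hob}, which we reprove. Suppose a sheet $D$ is a disk bounded by a straight circle at which $k$ half-planes meet. A regular neighbourhood of $D$ is a ball $B$, and $X\cap\partial B$ consists of $k-1$ parallel circles. Replace $X\cap B$ by $k-1$ parallel disks, each with the orientation and weight of the sheet it caps. Both before and after the move, each component of $B\setminus X$ contains exactly one component of $\partial B\setminus X$. So $X$ remains non-separating. The class $[X]$ is unchanged because $H_2(B;\Z_p)=0$, and $\chi(X^u)$ changes by $(p-w_D)-w_D\geq0$.

The move removes a singular circle, so after finitely many moves we may assume that no such disk exists. No sheet is a sphere, since a sphere would separate $M$. Hence any sheet with $\chi(S)>0$ is a disk on a twisted circle and has weight $1$. It follows that $\chi(X^u)\leq\chi(X)$.

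Let $X$ now have $s$ straight and $t$ twisted circles. Put $\varphi(\gamma)=e^{2\pi i(\gamma\cdot X)/p}$, counting intersections with weights, and construct $W$ exactly as in Lemma~\ref{lem:W}. There are two differences. A twisted circle now gives a lens space $L(p,q_i)$, on which $\varphi$ is again non-trivial. Also, $F$ has at least $2s+t$ boundary curves, so $-2\chi(W)\geq\chi(X)+2s+t$.

The characters $\varphi,\varphi^2,\dots,\varphi^{p-1}$ are trivial on the same $s+1$ boundary components. So~\eqref{eq:betti} holds for all of them with the same $m\geq0$, and $2-\chi(X)\geq 2m+t$. Average the formula of Theorem~\ref{thm:aps}(2) over these characters. The mean of $\theta(1-\theta)$ over $\theta=\frac1p,\dots,\frac{p-1}{p}$ is $\frac{p+1}{6p}$, so $M$ contributes $\pm\bigl(\frac{p+1}{3}n-1\bigr)$. By~\eqref{eq:cot}, each $L(p,q_i)$ contributes at most $\frac{p-2}{3}$ in absolute value. Therefore
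\[
\frac{p+1}{3}\,n-1\leq (m+t-1)+m+\frac{p-2}{3}\,t ,
\]
and so
\[
n\leq\frac{6}{p+1}\,m+t\leq 2m+t\leq2-\chi(X)\leq 2-\chi(X^u). \qedhere
\]
\end{proof}

\end{document}
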